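\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\usepackage{theorem}

\newcommand{\point}{\refstepcounter{subsection}\medbreak\noindent{\bf\thesubsection.\ }}
\newcommand{\subpoint}{\refstepcounter{subsubsection}\medbreak\noindent{\bf\thesubsubsection.\ }}
\newcommand{\zeropoint}{\setcounter{subsection}{-1}\point}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\Sets}{\textsl{Sets}}
\newcommand{\Vect}{\textsl{Vect}}
\newcommand{\Unit}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Id}{Id}

\theorembodyfont{\sl}
\newtheorem{Th}[subsection]{Theorem}
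\newtheorem{Def}[subsection]{Definition}
\numberwithin{equation}{subsection}

\begin{document}
\title{Glueing of Vectoids and a Product Criterion for Operads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Durov's description of symmetric operads as the algebrads of the object
classifier is strengthened to an intrinsic characterisation. Over a locally
presentable base, a structure defined by tensor products and colimits is the
structure of an algebra over an operad if and only if its models are closed
under products in every vectoid. Free models, their compatibility with base
change and a classifying vectoid then exist automatically. A similar criterion
is proved for the algebrads of any locally presentable vectoid. For PROPs
finite products are enough, over an arbitrary base, and over a field there is a
criterion involving vector spaces alone. Examples show that in general neither
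the presentability of the base nor the infinite products can be given up.
\end{abstract}

\section{Definition of theory}

Durov \cite{Du} attaches to each vectoid $\sZ$ a kind of operad, called a
$\sZ$-algebrad. He proves that the algebrads of the object classifier over a
base vectoid $\sK$ are the symmetric operads in $\sK$ \cite[Theorem 5.14]{Du}.
By Yoneda, such an algebrad is a family of monads, one on each vectoid over
$\sK$, commuting with all inverse image functors. So his theorem recognises
operads among all structures: a structure comes from an operad if and only if it
is monadic in every vectoid and its free models commute with base change. In the
later extensions to coloured operads and bimodules, due to Gambino and Joyal
\cite{GJ} and to Anel, Fiore and Gambino \cite{AFG}, the monad and its
compatibility with base change are again part of the data.

We show that neither has to be assumed. Consider any structure on a family of
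objects which is given by a set of morphisms between colimits of tensor
products, subject to equations and invertibility conditions. Our main result,
Theorem~\ref{th:main}, says that over a locally presentable base {\em this
structure comes from an operad as soon as its models are closed under products
in every vectoid}. No assumption is made on equalisers or subobjects. It is a
special case of Theorem~\ref{th:alg}, which recognises the algebrads of any
locally presentable vectoid.

Less is needed for structures given by PROPs. Finite products suffice, and the
base may be any vectoid (Theorem~\ref{th:prop}). Over a field, if the algebras
in vector spaces are closed under products, then they are the algebras over an
operad (Theorem~\ref{th:field}). All these relaxations fail for general
structures (\ref{p:sharp}, \ref{p:last}).

The idea behind the main result is geometric. We build a vectoid in which a long
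sequence of copies of a given vectoid converges to a copy of the base. A model
can be altered freely on any one term of the sequence, while its behaviour on
almost all terms is tied to the limit. A lower bound of all the alterations
therefore compares an arbitrary model with one defined over the base. We begin
by fixing the definitions.

\point (Tensor categories and vectoids.)
A {\em tensor category\/} is a locally small cocomplete symmetric monoidal
category whose product $\otimes$ is cocontinuous in each variable. A {\em tensor
functor\/} is a cocontinuous strong symmetric monoidal functor. Morphisms of
tensor functors are monoidal natural transformations, not necessarily
invertible.

A {\em vectoid\/} \cite[\S1]{Du} is a Barr exact tensor category which has a set
of generators (objects which jointly detect isomorphisms), and on which every
presheaf taking colimits to limits is representable. It has all small limits,
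and a tensor functor $f$ out of it has a lax monoidal right adjoint $f_*$.
Morphisms of vectoids go in the direction opposite to tensor functors; we always
write the tensor functor. Thus a {\em vectoid over $\sK$} is a vectoid $\sB$
with a tensor functor $s:\sK\to\sB$. We say {\em presentable\/} for locally
presentable. Topoi and categories of modules over ringed topoi or generalised
rings are presentable vectoids.

\subpoint\label{sp:exact} (The exactness axiom.)
Axiom V4) of \cite{Du} speaks of all epimorphisms. We read it as a statement on
regular epimorphisms, since commutative monoids are among the intended examples.
Our proofs work with either reading. Indeed, each auxiliary category below has a
conservative functor, preserving finite limits and colimits, into a product of
vectoids, and it inherits either form of the axiom along this functor.

\subpoint\label{sp:V6} (The representability axiom is automatic.)
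This is the usual argument for the special adjoint functor theorem. Let $\sB$ be
cocomplete and Barr exact, with a set of generators, and let the presheaf $F$
take colimits to limits. The category of elements of $F$ is cocomplete. Let
$(A,\xi)$ be the coproduct of all $(G,x)$, where $G$ is a generator and
$x\in F(G)$. The regular quotients of $A$ form a set, as they correspond to
subobjects of $A\times A$. Let $(Y,\eta)$ be the wide pushout of those through
which $\xi$ factors; it is the smallest such quotient.

Two morphisms $(B,\zeta)\rightrightarrows(Y,\eta)$ are equal, because their
coequaliser is again such a quotient. To find one, write $B$ as a regular
quotient of a coproduct $B'$ of generators. Then $(B',\zeta|_{B'})$ maps to
$(A,\xi)$, and $B\sqcup_{B'}A$ is a regular quotient of $A$ through which $\xi$
factors, so it maps to $Y$. Hence $(Y,\eta)$ represents $F$.

\begin{Def} (Theories and models.)
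A {\em theory\/} over a vectoid $\sK$ is a tensor category $\sT$ with a tensor
functor $s:\sK\to\sT$, which contains a set of objects $\sT_0$ such that every
object is a regular quotient of a coproduct of objects of $\sT_0$. A {\em
model\/} of $\sT$ in a vectoid $\sB$ over $\sK$ is a tensor functor
$M:\sT\to\sB$ together with an isomorphism $s\cong Ms$. The category of models
is denoted by $\sT(\sB)$.
\end{Def}

Vectoids over $\sK$ are theories, and so are presentable tensor categories over
$\sK$, exact or not. A morphism of models is determined by its components on
$\sT_0$, and is invertible if they are. The {\em base change\/} of $M$ along a
tensor functor $g:\sB\to\sB'$ over $\sK$ is $gM$.

\point\label{p:monadic} (Forgetful functors.)
A tensor functor $u:\sZ\to\sT$ between theories over $\sK$ induces forgetful
functors
\[
U:\sT(\sB)\to\sZ(\sB),\qquad M\mapsto Mu .
\]
Reflexive coequalisers commute with $\otimes$. Therefore they exist in
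categories of models, are computed objectwise, and are preserved by $U$. By
Beck's theorem, $U$ is monadic whenever it is conservative and has a left
adjoint.

\begin{Def} (Algebrads, after \cite[\S4]{Du}.)
Let $\sZ$ be a vectoid over $\sK$. A {\em $\sZ$-algebrad\/} over $\sK$ is a
monad $\Sigma$ on $\sZ$ in the 2-category of tensor functors over $\sK$. A {\em
$\Sigma$-module\/} in $\sB$ is an algebra for the monad $X\mapsto X\Sigma$ on
$\sZ(\sB)$. Given $u:\sZ\to\sT$, we call $\sT$ {\em a theory of
$\Sigma$-modules\/} if each $\sT(\sB)$ is equivalent over $\sZ(\sB)$ to the
category of $\Sigma$-modules in $\sB$, compatibly with base change.
\end{Def}

\section{Examples of theories}

\zeropoint
The constructions collected here are known. They show what the definition
covers, and include Durov's theorem in the form we need.

\point (Algebras over a monoidal category.)
Let $Q$ be a small symmetric monoidal category enriched in $\sK$. Let $\hat Q$
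be the category of $\sK$-valued presheaves on $Q$ with Day convolution, and
$h:Q\to\hat Q$ the Yoneda embedding. By \ref{sp:exact} and \ref{sp:V6}, $\hat Q$
is a vectoid over $\sK$; it is presentable if $\sK$ is. By \cite{IK} its models
in $\sB$ are the {\em $Q$-algebras}, i.e.\ the strong symmetric monoidal
$\sK$-functors $Q\to\sB$. We denote an algebra and its extension to $\hat Q$ by
the same letter.

\point (Objects, PROPs and operads.)
Let $\mathbb S_C$ be the free symmetric monoidal $\sK$-category on a set of
colours $C$, and $\sQ_C:=\hat{\mathbb S}_C$. Then $\sQ_C(\sB)=\sB^C$. For one
colour this is the object classifier $q_o\sK$ of \cite{Du}. A {\em $C$-coloured
PROP\/} is a symmetric monoidal $\sK$-functor $\mathbb S_C\to Q$ which is the
identity on objects. The algebras over a $C$-coloured symmetric operad $O$ in
$\sK$ are the algebras over its {\em envelope}, the PROP
\begin{equation}\label{eq:env}
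\Env(O)(c_1\dots c_n,\;d_1\dots d_m)=
\bigsqcup_{\pi:\mathbf n\to\mathbf m}\ \bigotimes_{i=1}^m
O\bigl((c_j)_{\pi(j)=i};d_i\bigr),
\end{equation}
where $\mathbf n=\{1,\dots,n\}$.

\point\label{p:colim} (Axioms involving colimits.)
Let $\sK$ be presentable and let $S$ be a set of morphisms of $\hat Q$. Localise
$\hat Q$ at all $\sigma\otimes A$, where $\sigma\in S$ and $A$ runs through a
dense set of objects. By Day's reflection theorem \cite{Day} we get a
presentable theory. Its models are the $Q$-algebras which invert $S$. One can
require in this way that a colour be a colimit of tensor products of other
colours, and hence introduce operations with values in colimits. One can also
require a morphism to be an epimorphism, since this means that its codiagonal is
invertible.

\point\label{p:EM} (Modules over an algebrad.)
Let $\Sigma$ be a $\sZ$-algebrad and $\sZ^\Sigma$ the Eilenberg--Moore category
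of its underlying monad. The forgetful functor $V:\sZ^\Sigma\to\sZ$ creates
limits and colimits, and $\otimes$ lifts along $V$ because
$\Sigma(A\otimes B)\cong\Sigma A\otimes\Sigma B$. The free objects on generators
generate, so $\sZ^\Sigma$ is a vectoid. The free functor $u$ and $V$ form an
adjunction of tensor functors over $\sK$. Hence $X\mapsto XV$ is left adjoint to
the conservative functor $U:\sZ^\Sigma(\sB)\to\sZ(\sB)$, with monad
$X\mapsto X\Sigma$. By \ref{p:monadic}, $\sZ^\Sigma$ is a classifying vectoid
for $\Sigma$-modules. This is the coincidence of Eilenberg--Moore and Kleisli
objects studied in \cite{GJ} and \cite{AFG}.

\point\label{p:hered} (Algebrads of a presheaf vectoid.)
A strong symmetric monoidal $\sK$-functor $u:P\to Q$ gives a tensor functor
$u_!:\hat P\to\hat Q$, whose right adjoint is the restriction $u^*$. Call $u$
{\em hereditary\/} if the lax monoidal functor
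\begin{equation}\label{eq:R}
R=u^*h:Q\to\hat P,\qquad R(x)=Q(u-,x),
\end{equation}
is strong monoidal. Equivalently, $u^*$ is a tensor functor. This is Getzler's
condition \cite{Ge}; see \cite{MT} and \cite{BKW} for equivalent forms of it.

Suppose that $u$ is hereditary and is the identity on objects. Then
$\Sigma=u^*u_!$ is an algebrad, and $Q$-algebras are $\Sigma$-modules by the
argument of \ref{p:EM}. Every $\hat P$-algebrad $\Sigma$ arises so: take for $Q$
the category of free objects of $\hat P^\Sigma$ on the representables, so that
$R(x)=\Sigma h_x$.

For $P=\mathbb S_C$ heredity says that
$R(d_1\dots d_m)=R(d_1)\otimes\dots\otimes R(d_m)$ for all $m\ge0$, which is
formula \eqref{eq:env}. Thus $\sQ_C$-algebrads are $C$-coloured operads in
$\sK$, and their modules are the algebras over these operads. This is Durov's
theorem.

\section{Glueing along a reduced product}

\zeropoint
Fix a presentable vectoid $\sZ$, any vectoid $\sB$, and a tensor functor
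$f:\sZ\to\sB$. Fix also a regular cardinal $\lambda$ such that $\sZ$ is locally
$\lambda$-presentable. We construct a vectoid $\sG$ in which $\lambda$ copies of
$\sB$ converge to $\sZ$. The method is Artin glueing, familiar for topoi
\cite[IV.9]{SGA4}, applied to a reduced product.

\point\label{p:gamma} (The reduced product.)
For a cofinal subset $J\subset\lambda$ and a family $(B_j)_{j<\lambda}$ of
objects of $\sB$ put
\begin{equation}
\Gamma_J(B_j):=\varinjlim_{i<\lambda}\ \prod_{j\in J,\ j\ge i}f_*B_j,
\qquad \Gamma:=\Gamma_\lambda .
\end{equation}
In $\sZ$, $\lambda$-filtered colimits commute with finite limits and with
$\otimes$. Hence $\Gamma_J:\sB^\lambda\to\sZ$ is left exact and lax symmetric
monoidal, and the projection $\Gamma\to\Gamma_J$ is monoidal. We shall use three
further properties.
\begin{enumerate}
\item[G1)] $\Gamma$ does not depend on any single coordinate.
\item[G2)] If $A\in\sZ$ is $\lambda$-presentable, a morphism $A\to\Gamma(B_j)$
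is a {\em germ\/} of a family $(fA\to B_j)_{j\ge i}$. Two families have the same
germ when they agree for all large $j$.
\item[G3)] For a constant family, the diagonal $\delta_J:f_*B\to\Gamma_J(B)$ is
monoidal and natural in $B$. It is a monomorphism, being a $\lambda$-filtered
colimit of monomorphisms.
\end{enumerate}

\point (Construction of $\sG$.)
Let $\sG$ be the category of triples $(A,(B_j),g)$, where $A\in\sZ$,
$(B_j)\in\sB^\lambda$ and $g:A\to\Gamma(B_j)$. The conservative projection
$\sG\to\sZ\times\sB^\lambda$ creates colimits. It creates finite limits because
$\Gamma$ is left exact. The tensor product lifts along it because $\Gamma$ is
lax monoidal. So $\sG$ is a Barr exact tensor category.

Let $\iota_A:A\to f_*fA\to\Gamma(fA)$ be the unit followed by the diagonal. Then
$A\mapsto(A,(fA)_j,\iota_A)$ is a tensor functor $\sZ\to\sG$.

\subpoint (Generators of $\sG$.)
We take objects of two kinds. The first have a generator of $\sB$ in one
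coordinate $j$ and initial objects everywhere else. The second are
$E_{A,i}=(A,(B_j),\iota_A)$, where $A$ is $\lambda$-presentable, $B_j=fA$ for
$j\ge i$, and $B_j$ is initial for $j<i$. A morphism
$E_{A,i}\to(A',(B'_j),g')$ consists of $a:A\to A'$ and a family
$(fA\to B'_j)_{j\ge i}$ with germ $g'a$. By G2), every $a$ extends to such a
morphism for some $i$.

Suppose that $\phi:(A',(B'_j),g')\to(A'',(B''_j),g'')$ induces bijections on
morphisms out of all these objects. The first kind shows that each
$B'_j\to B''_j$ is invertible. The second kind shows that
$\Hom(A,A')\to\Hom(A,A'')$ is surjective. If $a_1,a_2:A\to A'$ have the same
image, then $g'a_1=g'a_2$, so they can be extended by the same family. The two
extensions have the same composite with $\phi$, whence $a_1=a_2$. Thus $A'\to
A''$ is invertible too. By \ref{sp:V6}, {\em $\sG$ is a vectoid over $\sZ$.}

\section{Lower bounds and algebrads}

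\zeropoint
Let $\sK$ be a presentable vectoid, $\sZ$ a presentable vectoid over $\sK$,
$\sT$ a presentable theory over $\sK$, and $u:\sZ\to\sT$ a tensor functor over
$\sK$. A {\em lower bound\/} of a family of objects is an object which has some
morphism to each of them. We are going to construct an algebrad from the
following hypothesis.
\begin{enumerate}
\item[(L)] For every vectoid $\sB$ over $\sK$ and every $X\in\sZ(\sB)$, each
small family of objects of the comma category $(X\downarrow U)$, possibly empty,
has a lower bound.
\end{enumerate}

\point (The categories $W(\sB)$.)
A vectoid $\sB$ over $\sK$ together with a model of $\sZ$ is the same as a
vectoid over $\sZ$, given by some $f:\sZ\to\sB$. Put $W(\sB):=(f\downarrow U)$.
Its objects are tensor functors $M:\sT\to\sB$ equipped with a morphism
$\theta_M:f\to Mu$ such that $\theta_Ms$ is invertible. The base change of
$w\in W(\sZ)$ is $fw\in W(\sB)$. We look for an object of $W(\sZ)$ all of whose
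base changes are initial.

\point\label{p:weak} (A weakly initial object of $W(\sZ)$.)
Choose a regular cardinal $\mu$ such that $\sK$, $\sZ$ and $\sT$ are locally
$\mu$-presentable, and their subcategories $\sK_\mu$, $\sZ_\mu$, $\sT_\mu$ of
$\mu$-presentable objects are monoidal and preserved by $s$ and $u$. An object
of $W(\sZ)$ amounts to a strong symmetric monoidal functor $\sT_\mu\to\sZ$
preserving $\mu$-small colimits, with a monoidal transformation $\theta$ on
$\sZ_\mu$ which is invertible on $s(\sK_\mu)$.

This is a set of objects and morphisms of $\sZ$ subject to a set of equations,
if we count the required inverses among the data. All functors involved are
accessible. Accessible categories are closed under products, and under inserters
and equifiers of accessible functors \cite[Chapter 2]{AR}. So $W(\sZ)$ is
accessible. In particular it has a set of objects such that every object
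receives a morphism from one of them. Let $w$ be a lower bound of this set. Then
$w$ is {\em weakly initial\/}: it maps to every object of $W(\sZ)$.

\point\label{p:WG} (Models in the glued vectoid.)
Colimits and tensor products in $\sG$ are computed componentwise. Hence an
object of $W(\sG)$ is a triple $(a,(n_j),\gamma)$, where $a\in W(\sZ)$,
$n_j\in W(\sB)$, and $\gamma:a\to\Gamma(n_j)$ is a monoidal transformation of
functors $\sT\to\sZ$ satisfying
\begin{equation}\label{eq:compat}
\gamma u\circ\theta_a=\Gamma(\theta_{n_j})\circ\iota .
\end{equation}
A morphism is a family of morphisms in $W(\sZ)$ and $W(\sB)$ commuting with the
transformations $\gamma$. The base change of $a\in W(\sZ)$ is
$a_\sG=(a,(fa)_j,\iota a)$.

Call $\lambda$ {\em large for $a$} if $\sZ$ is locally $\lambda$-presentable,
$|\sT_0|<\lambda$, and $a(t)$ is $\lambda$-presentable for all $t\in\sT_0$. All
sufficiently big regular cardinals have this property.

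\point\label{p:stable} ($w$ stays weakly initial after base change.)
Let $\sB$ be any vectoid over $\sZ$ and let $M\in W(\sB)$. We construct a
morphism $fw\to M$. Choose $\lambda$ large for $w$ and greater than the
cardinality of
\[
H:=\prod_{t\in\sT_0}\Hom_\sB\bigl(fw(t),M(t)\bigr).
\]

\subpoint (Construction of a germ.)
For $i<\lambda$ let $M^{(i)}$ be obtained from $w_\sG$ by replacing the $i$-th
coordinate $fw$ with $M$. By G1) it is an object of $W(\sG)$. By (L) the family
$(M^{(i)})_{i<\lambda}$ has a lower bound $(a,(n_j),\gamma')$. The $j$-th
coordinate of its morphism to $M^{(j)}$ is a morphism $p_j:n_j\to M$ in
$W(\sB)$. Choose a morphism $w\to a$, and form the composite
\[
\gamma:\ w\longrightarrow a\xrightarrow{\ \gamma'\ }\Gamma(n_j)
\xrightarrow{\ \Gamma(p_j)\ }\Gamma(M).
\]
It is monoidal, and \eqref{eq:compat} gives
$\gamma u\circ\theta_w=\Gamma(\theta_M)\circ\iota$.

\subpoint (The germ is constant on a cofinal set.)
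By G2), for $t\in\sT_0$ the component $\gamma_t$ is the germ of a family
$\alpha^j_t:fw(t)\to M(t)$. Since $|\sT_0|<\lambda$, all these families are
defined on a common final segment of $\lambda$. Since $|H|<\lambda$, the map
$j\mapsto(\alpha^j_t)_t\in H$ is constant on some cofinal set $J$. Let
$\gamma^J:w\to\Gamma_J(M)$ be the projection of $\gamma$. Then $\gamma^J_t$
factors through the monomorphism $\delta_J$ for all $t\in\sT_0$.

\subpoint (End of the construction.)
For any $t\in\sT$ choose a regular epimorphism $\bigsqcup t_k\to t$ with
$t_k\in\sT_0$. Then $\bigsqcup w(t_k)\to w(t)$ is a regular epimorphism. By
naturality, its composite with $\gamma^J_t$ factors through $\delta_J$. Hence so
does $\gamma^J_t$. We obtain $\gamma^J=\delta_J\circ\alpha$ with
$\alpha_t:w(t)\to f_*M(t)$.

Now cancel the monomorphism $\delta_J$, using G3). We find that $\alpha$ is
natural and monoidal, and that $\alpha u\circ\theta_w$ is the transpose of
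$\theta_M$. So the transpose of $\alpha$ is a morphism $fw\to M$ in $W(\sB)$.

\point\label{p:cones} (Cones.)
For a small category $D$ the functor category $\sB^D$ is a vectoid over $\sZ$
by means of constant diagrams, and $W(\sB^D)=W(\sB)^D$. Applying \ref{p:stable}
to $\sB^D$, we see that {\em $fw$ is the vertex of a cone over every small
diagram in $W(\sB)$.}

As in Freyd's initial object theorem, an object $v$ with this property has two
others.
\begin{enumerate}
\item[C1)] There is an endomorphism $e$ of $v$ with $ge=e$ for every
endomorphism $g$ of $v$. Indeed, take a cone over the full subcategory on $v$.
\item[C2)] If the identity is the only endomorphism of $v$, then $v$ is initial.
Indeed, $v$ is weakly initial, and a cone over $\alpha,\beta:v\rightrightarrows
M$ gives an endomorphism $k$ of $v$ with $\alpha k=\beta k$.
\end{enumerate}

Apply C1) to $w\in W(\sZ)$. The endomorphism $e$ is idempotent. Split it
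objectwise as $w\xrightarrow{r}c\xrightarrow{i}w$. For any endomorphism $g$ of
$c$ we have $igr\circ ir=ir$, so $g=\id$. Since $c$ maps to $w$, each base
change of $c$ is still the vertex of a cone over every small diagram.

\point\label{p:initial} (Every base change of $c$ is initial.)
By C2) it remains to show that any endomorphism $g$ of $fc\in W(\sB)$ is the
identity. Form $\sG$ with $\lambda$ large for $c$. Let $e=(e_\infty,(e_j))$ be
the endomorphism of $c_\sG$ given by C1). Here $e_\infty$ is an endomorphism of
$c$, so it is the identity. Therefore $\Gamma(e_j)\circ\iota c=\iota c$. By G2),
for each $t\in\sT_0$ the component of $e_j$ at $t$ is the identity for all large
$j$. As $|\sT_0|<\lambda$, there is a $j$ with $e_j=\id$.

Let $\tilde g$ have $g$ in this coordinate and identities in all the others. By
G1) it is an endomorphism of $c_\sG$. The $j$-th coordinate of the equality
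$\tilde ge=e$ says that $g=\id$.

\point\label{p:constr} (Construction of the algebrad.)
We have shown that each $U:\sT(\sB)\to\sZ(\sB)$ has the left adjoint
$X\mapsto Xc$, with unit $X\theta_c$. Put $\Sigma:=cu$, and let
$\varepsilon:cuc\to c$ be the counit at the model $c\in\sT(\sZ)$. The counit at
a model $M$ is the unique morphism $Muc\to M$ which extends the identity of $Mu$
along the unit. Hence counits commute with base change, and the counit at $Xc$
is $X\varepsilon$.

The monad on $\sZ(\sB)$ is therefore $X\mapsto X\Sigma$, with unit $X\theta_c$
and multiplication $X\varepsilon u$. Its axioms at $X=\Id_\sZ$ say that
$(\Sigma,\theta_c,\varepsilon u)$ is a $\sZ$-algebrad. The comparison functors
from $\sT(\sB)$ to $\Sigma$-modules commute with base change. By
\ref{p:monadic} they are equivalences if the functors $U$ are conservative.

Conversely, for a theory of $\Sigma$-modules $U$ is conservative and every
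$(X\downarrow U)$ has an initial object. The algebrad is recovered from the
monad on $\sZ(\sZ)$. Together with \ref{p:EM} this gives:

\begin{Th}\label{th:alg}
Let $\sZ$ be a presentable vectoid and $\sT$ a presentable theory, both over a
presentable vectoid $\sK$, and let $u:\sZ\to\sT$ be a tensor functor over $\sK$.
Then $\sT$ is a theory of modules over a $\sZ$-algebrad if and only if all the
functors $U$ are conservative and condition\/ {\rm(L)} holds. In this case the
algebrad is unique up to isomorphism, and the models of $\sT$ have a classifying
vectoid.
\end{Th}

\point (Use of the hypotheses.)
Conservativity entered only at the last step: (L) alone gives free models which
commute with base change.

Presentability of $\sT$ and $\sK$ entered only in \ref{p:weak}, which is not
needed if $W(\sZ)$ has an initial object. Hence any morphism of vectoids with
presentable target $\sZ$, which induces monadic functors on all categories of
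models, comes from a $\sZ$-algebrad.

Finally, we used only $\sZ$, functor categories and glueing. So both the
hypothesis and the conclusion may be restricted to any class of vectoids which
contains $\sZ$ and is closed under these two operations. When $\sZ$ is a
Grothendieck abelian category, Grothendieck abelian tensor categories form such
a class.

\point (The dual statement is false.)
Every vectoid has a terminal object, so the theory of an object has a terminal
model everywhere. But the free abelian group functor does not preserve it. Thus
the compatibility with base change obtained above is not a formal consequence of
the existence of adjoints.

\section{Object classifier and products}

\zeropoint
Now take $\sZ=\sQ_C$. A tensor functor $u:\sQ_C\to\sT$ over $\sK$ is a family of
objects of $\sT$, and $U:\sT(\sB)\to\sB^C$ sends a model to its {\em underlying
objects}. We call $\sT$ a {\em structure on $C$ objects\/} if $U$ is
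conservative for every $\sB$. This is automatic for the theories of
\ref{p:colim} built on a $C$-coloured PROP. It remains true if further colours
are defined as colimits of tensor products of the given ones. We say that the
models in $\sB$ are {\em closed under products\/} if $\sT(\sB)$ has small
products and $U$ preserves them.

\point (Products give lower bounds.)
If the models in $\sB$ are closed under products, then each $(X\downarrow U)$
has small products, and these are lower bounds. If this holds for all $\sB$,
Theorem~\ref{th:alg} produces an algebrad, which is an operad by \ref{p:hered}.
In the other direction, the algebras over an operad are monadic over $\sB^C$,
and a monadic functor creates products. We have obtained our main result.

\begin{Th}\label{th:main}
Let $\sK$ be a presentable vectoid, and let $\sT$ be a presentable theory over
$\sK$ which is a structure on $C$ objects. The following are equivalent:
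\begin{enumerate}
\item[a)] $\sT$ is a theory of algebras over a $C$-coloured symmetric operad in
$\sK$;
\item[b)] $\sT$ is a theory of modules over a $\sQ_C$-algebrad;
\item[c)] $U:\sT(\sB)\to\sB^C$ is monadic for every vectoid $\sB$ over $\sK$;
\item[d)] the models of $\sT$ are closed under products in every vectoid over
$\sK$.
\end{enumerate}
\end{Th}

\point (Comparison with earlier results.)
The equivalence of a) and b) is Durov's theorem, in the coloured form found in
\cite{GJ} and \cite{AFG}. What is added is that d), and hence c), implies them.
Classical relatives are Birkhoff's theorem and Volger's preservation theorems
for limits and global sections \cite{Vo}. In a single category products are far
from sufficient: divisible abelian groups are closed under products, but not
under kernels. The theorem says that such a failure always shows up as a failure
for products in some other vectoid.

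\point\label{p:sharp} (The hypotheses are sharp.)
One would like to have Theorem~\ref{th:main} over every base, and with a fixed
bound on the size of the products. Both wishes fail for the structure consisting
of {\em an object $X$ with an epimorphism $t:X\to X$.}

\subpoint (The bases.)
Let $\kappa$ be an infinite regular cardinal or $\infty$. Let $\sS_\kappa$ be
the category of posets with joins of all subsets of size $<\kappa$, and maps
preserving these joins. It is the category of modules over a commutative monad
on $\Sets$, hence a vectoid. It is presentable when $\kappa\ne\infty$.

Its epimorphisms are surjective, so it satisfies V4) in either reading. Indeed,
if $x$ lies outside a subobject $A$, the down-sets generated by $x$ and by
$\{a\in A:a\le x\}$ define different morphisms to $\{0<1\}$ which agree on $A$.

\subpoint (The models are closed under products of size $<\kappa$.)
A vectoid $\sB$ over $\sS_\kappa$ is enriched in $\sS_\kappa$. Consider a
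coproduct of fewer than $\kappa$ objects, with injections $i_a$. Define $p_a$ by
$p_ai_a=\id$ and $p_ai_b=0$ for $b\ne a$. Then $\bigvee_a i_ap_a=\id$, so the
$p_a$ exhibit the coproduct as a product. A coproduct of epimorphisms is an
epimorphism, and the assertion follows.

\subpoint (The structure does not come from an operad.)
In $\sS_\kappa$ take $X=\{0<1<2<\dots<\infty\}$, with $t(n)=\max(n-1,0)$ and
$t(\infty)=\infty$. This is a model, and $t$ and $0$ are endomorphisms of it.
Their equaliser in $\sS_\kappa$ is $\{0<1\}$, on which $t$ is zero and so is not
an epimorphism. Thus $U$ does not create equalisers and is not monadic.

It follows that no cardinal bound on the products in d) works for all
presentable bases. The case $\kappa=\infty$ shows that over the vectoid of
complete join-semilattices even closure under all products does not imply a).

\section{Classifiers of PROPs and finite products}

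\zeropoint
The last example used an axiom involving a colimit. We show next that without
such axioms both difficulties disappear. Let $\sK$ be an {\em arbitrary\/}
vectoid. Let $u:P\to Q$ be a strong symmetric monoidal functor of small
$\sK$-categories which is the identity on objects. We write $I$ for the unit
objects and suppress associativity constraints and the constraints of $u$.

A category is {\em cosifted\/} if it is non-empty and, for any two objects
$M_1$, $M_2$, the category of spans $M_1\leftarrow N\to M_2$ is non-empty and
connected. A category with finite products is cosifted, and so is a category
with an initial object. Assume that all the categories $(X\downarrow U)$ are
cosifted. We shall deduce that the constraints
\[
m:R(x)\otimes R(y)\to R(x\otimes y),\qquad e:\Unit\to R(I)
\]
of the functor \eqref{eq:R} are invertible.

\point\label{p:rho} (The morphism attached to a span.)
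Let $X$ be a $P$-algebra in $\sB$, and let $(N,\theta:X\to Nu)$ be an object of
$(X\downarrow U)$. Using $\theta$ and the counit of $u_!\dashv u^*$, define
\[
\rho_N:\ XR=Xu^*h\longrightarrow Nu_!u^*h\longrightarrow Nh=N .
\]
This is a monoidal transformation of functors $Q\to\sB$. It is natural in
$(N,\theta)$ and commutes with base change. To a span
$S=(M_1\xleftarrow{p_1}N\xrightarrow{p_2}M_2)$ in $(X\downarrow U)$ attach
\[
\sigma_S:\ XR(x\otimes y)\xrightarrow{\ \rho_N\ }N(x)\otimes N(y)
\xrightarrow{\ p_1\otimes p_2\ }M_1(x)\otimes M_2(y).
\]
By naturality of $\rho$, the morphism $\sigma_S$ depends only on the connected
component of $S$. For the identity span on $M$ it equals $\rho_M$. Since
$\rho_N$ is monoidal,
\begin{equation}\label{eq:sigma}
\sigma_S\circ X(m)=\rho_{M_1}\otimes\rho_{M_2}.
\end{equation}

\point (The generic pair.)
We need a vectoid containing two independent objects of $(X\downarrow U)$. Let
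$D$ be the $\sK$-category with objects $(c;x,y)$, where $c\in P$ and $x,y\in Q$,
and with
\begin{multline}\label{eq:D}
D\bigl((c;x,y),(c';x',y')\bigr)\\=\int^{a,b\in P}
P(c,c'\otimes a\otimes b)\otimes Q(ua\otimes x,x')\otimes Q(ub\otimes y,y').
\end{multline}
This is a variant of the doubles of Pastro and Street \cite{PS}, also known as
optics \cite{Ri}. We describe the structure maps on symbols $[p,q_1,q_2]$,
calling $a,b$ the residues of the symbol.

Identities have residues $I,I$. The composite of $[p,q_1,q_2]$ followed by
$[p',q_1',q_2']$ has residues $a'\otimes a$, $b'\otimes b$. Its entries are
$(p'\otimes\id)p$ followed by the evident shuffle, $q'_1(\id\otimes q_1)$ and
$q'_2(\id\otimes q_2)$. Tensor products are taken entrywise, with the evident
shuffles, and the constraints come from $P\otimes Q\otimes Q$. The associativity
and unit laws hold already for symbols. The two sides of the interchange law,
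and those of the naturality of the symmetry, differ by a permutation of the
factors of the residues, so they agree in the coend. Thus $D$ is symmetric
monoidal.

\subpoint\label{sp:kunneth} (A K\"unneth formula.)
In $\hat D$ we have the algebras $X(c)=(c;I,I)$, $M_1(x)=(I;x,I)$ and
$M_2(y)=(I;I,y)$. The symbols with identity entries and residues $c,I$ or $I,c$
define morphisms $\theta_i:X\to M_iu$. By \eqref{eq:D},
\[
D\bigl(X(c),M_1(x)\otimes M_2(y)\bigr)=
\int^{a,b}P(c,a\otimes b)\otimes Q(ua,x)\otimes Q(ub,y).
\]
The right side is $(R(x)\otimes R(y))(c)$. Under this identification
$[p,q_1,q_2]$ is the morphism
$(M_1(q_1)\theta_1\otimes M_2(q_2)\theta_2)\circ X(p)$. In other words, {\em the
transpose
\[
R(x)\otimes R(y)\longrightarrow X_*\bigl(M_1(x)\otimes M_2(y)\bigr)
\]
of $\rho_{M_1}\otimes\rho_{M_2}$ is an isomorphism.}

\subpoint (Folding.)
Define a symmetric monoidal functor $\nabla:D\to Q$ by
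$(c;x,y)\mapsto uc\otimes x\otimes y$. It sends $[p,q_1,q_2]$ to $up\otimes\id$,
followed by a shuffle and by $\id\otimes q_1\otimes q_2$. Base change along
$\nabla_!:\hat D\to\hat Q$ takes $X$ to $u_!$. It takes both $(M_i,\theta_i)$ to
the universal algebra $M=h$ with $\theta=\id$. Note that $\rho_M:u_!R\to h$ is
the counit of $u_!\dashv u^*$. So a morphism $\phi$ with target $R(x)$ is
determined by $\rho_M\circ u_!(\phi)$.

\point ($m$ is invertible.)
Choose a span $S$ between $M_1$ and $M_2$ in $\hat D$. By \ref{sp:kunneth} there
is a unique $\tau:R(x\otimes y)\to R(x)\otimes R(y)$ with
\[
\sigma_S=(\rho_{M_1}\otimes\rho_{M_2})\circ X(\tau).
\]
By \eqref{eq:sigma} and \ref{sp:kunneth}, $\tau m=\id$. Now apply $\nabla_!$.
The span $\nabla_!S$ is connected to the identity span on $M$, whence
\[
\rho_M=\sigma_{\nabla_!S}=(\rho_M\otimes\rho_M)\circ u_!(\tau)
=\rho_M\circ u_!(m\tau).
\]
So $m\tau=\id$ as well.

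\point ($e$ is invertible.)
Choose an object $N$ of $(X\downarrow U)$ for the universal algebra $X$ in
$\hat P$. The component of $\rho_N$ at $I$ is a morphism $r:R(I)\to\Unit$ with
$re=\id$. In $\hat Q$ the objects $M$ and $u_!N$ are joined by a span, and
morphisms of algebras are identities at $I$. Hence at $I$ we have
$\rho_M=u_!(r)=\rho_M\circ u_!(er)$, and $er=\id$.

Thus $u$ is hereditary. In view of \ref{p:hered} we have proved the following;
the converse implications are clear.

\begin{Th}\label{th:prop}
Let $\sK$ be any vectoid and $u:P\to Q$ as above. Then $\hat Q$ is a theory of
modules over a $\hat P$-algebrad if and only if all the categories
$(X\downarrow U)$ are cosifted. In particular, a coloured PROP in $\sK$ is the
envelope of an operad if and only if its algebras are closed under\/ {\em
finite} products in every vectoid over $\sK$. In both statements it is enough to
test the three vectoids $\hat P$, $\hat Q$ and $\hat D$.
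\end{Th}

\point (The algebra classifier.)
Let $P=\Env(O)$. If $P\to Q$ is hereditary, then $Q$-algebras are monadic over
$O$-algebras, hence closed under products, so $Q$ is an envelope. If $Q$ is an
envelope, then $U$ preserves products, so $P\to Q$ is hereditary. Therefore
$\hat P$-algebrads are the operads under $O$ with the same colours. In
particular the $\sQ_a$-algebrads of \cite[\S7]{Du}, proposed there as a new
notion, are operads equipped with a morphism from the commutative operad. We
claim no novelty for this consequence: it can also be read off from the
description of tensor functors by bimodules in \cite{AFG}.

\section{PROPs over a field}

\zeropoint
So far the hypothesis had to be tested in auxiliary vectoids. Over a field $k$
there is a version in which only vector spaces occur. Let $Q$ be a one-coloured
$k$-linear PROP, with objects $n\ge0$. Let $\sV$ be the category of $Q$-algebras
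in $\Vect_k$, and assume that $\sV$ is closed under small products. We extract
an operad from the cross terms of the operations on a product, in the manner of
the cross-effects of Eilenberg and Mac~Lane.

\point (Generic tuples and natural operations.)
Let $S$ be a finite set. The category of algebras with an $S$-tuple of elements
is accessible, as in \ref{p:weak}, and has products. So it has a weakly initial
object $(F_S,x_S)$. Let $N(S)$ be the space of linear maps $A^{\otimes S}\to A$
natural in $A\in\sV$. Evaluation at $x_S$ embeds $N(S)$ into $F_S$. The spaces
$N(S)$ form an operad, which acts on every object of $\sV$.

\point (Cross terms.)
Fix $\phi\in Q(n,m)$ and a map $\pi:\mathbf n\to\mathbf m$ with fibres $S_i$.
Given $A_1,\dots,A_m\in\sV$, let $B=\bigoplus A_i$ be their product. Using the
linear inclusions $A_i\to B$ and the projections $B\to A_i$, define
\[
\phi^\pi:\ \bigotimes_{i=1}^m A_i^{\otimes S_i}\longrightarrow B^{\otimes n}
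\xrightarrow{\ \phi\ }B^{\otimes m}\longrightarrow\bigotimes_{i=1}^m A_i .
\]
This map is natural in each $A_i$. When all $A_i=A$, the diagonal $A\to B$ is a
homomorphism, and it is the sum of the inclusions. Therefore on every $A\in\sV$
\begin{equation}\label{eq:cross}
\phi=\sum_{\pi:\mathbf n\to\mathbf m}\phi^\pi .
\end{equation}
This includes the case $m=0$, where $B$ is the terminal algebra $0$.

\subpoint\label{sp:tensor} (Cross terms are tensors of natural operations.)
Put
\[
v_\pi:=\phi^\pi(x_{S_1},\dots,x_{S_m})\in F_{S_1}\otimes\dots\otimes F_{S_m}.
\]
Contract $v_\pi$ with linear functionals on all factors except the $i$-th. The
result lies in $N(S_i)$. Indeed, fix $A_j=F_{S_j}$ with the arguments $x_{S_j}$
for $j\ne i$, and apply the same functionals to $\phi^\pi$; this gives an
operation natural in $A_i$.

Let $O\subset N$ be the suboperad generated by all these contractions, for all
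$\phi$, $\pi$ and $i$. Over a field a tensor lies in the tensor product of the
spans of its contractions, so $v_\pi\in\bigotimes_i O(S_i)$. The natural map
defined by $v_\pi$ agrees with $\phi^\pi$ on the generic tuples, hence
everywhere.

\point (The morphism $Q\to\Env(O)$.)
Put $\tilde\phi:=\sum_\pi v_\pi\in\Env(O)(n,m)$. By \eqref{eq:cross},
$\tilde\phi$ and $\phi$ act equally on each object of $\sV$.

An operad acts componentwise on a product. So the cross terms of any element of
$\Env(O)(n,m)$ are given by its components in the decomposition \eqref{eq:env}.
These components are recovered by evaluation on generic tuples. Hence an element
of $\Env(O)$ is determined by its action on $\sV$, and $\phi\mapsto\tilde\phi$
is a morphism of PROPs. It turns an $O$-algebra $A$ into a $Q$-algebra $A_Q$. If
$A$ came from an object of $\sV$, then $A_Q$ is that object.

\point (Every $O$-algebra comes from $\sV$.)
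Let $A$ be an $O$-algebra. The operad $O$ also acts on $A_Q$ by natural
operations, and we must show that the two actions agree. Fix $\phi$, $\pi$ and
$i$. Form the product of the $O$-algebras $A_i=A$ and $A_j=F_{S_j}$ for
$j\ne i$. As a $Q$-algebra it is the product in $\sV$, because the comparison
map is a bijective homomorphism.

So $\phi^\pi$ is the action of $v_\pi$ computed from the given structure on $A$.
By \ref{sp:tensor} it is also the action of $v_\pi$ computed from the natural
operations on $A_Q$. Evaluate both at $x_{S_j}$ for $j\ne i$ and contract. We
see that the two actions agree on the generators of $O$. This proves:

\begin{Th}\label{th:field}
Let $Q$ be a one-coloured linear PROP over any field $k$. The category of
$Q$-algebras in $\Vect_k$ is isomorphic over $\Vect_k$ to the category of
algebras over a $k$-linear operad if and only if it is closed under small
products.
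\end{Th}

\point\label{p:last}
This theorem does not extend to axioms involving colimits: vector spaces with a
surjective endomorphism are closed under products but not under kernels. Nor
does it extend to the base $\Sets$. Idempotent commutative semigroups are the
algebras in $\Sets$ of a PROP, namely their Lawvere theory. The free one on one
generator is a point, and the only operad with this property is the trivial one.

One question is left open. Over a base which is not presentable, condition d) of
Theorem~\ref{th:main} is sufficient for PROPs and insufficient in general. We do
not know whether the stronger condition c) is sufficient over every base.

\begin{thebibliography}{SGA4}

\bibitem[AR]{AR} J.~Ad\'amek, J.~Rosick\'y, {\em Locally presentable and
accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge
University Press, 1994.

\bibitem[AFG]{AFG} M.~Anel, M.~Fiore, N.~Gambino, {\em Operadic 2-rigs},
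arXiv:2607.12705.

\bibitem[BKW]{BKW} M.~Batanin, J.~Kock, M.~Weber, {\em Regular patterns,
substitudes, Feynman categories and operads}, Theory Appl. Categ. 33 (2018),
148--192.

\bibitem[Day]{Day} B.~Day, {\em A reflection theorem for closed categories},
J. Pure Appl. Algebra 2 (1972), 1--11.

\bibitem[Du]{Du} N.~Durov, {\em Classifying vectoids and generalisations of
operads}, arXiv:1105.3114; Russian version in Trudy Mat. Inst. Steklova 273
(2011), 54--71.

\bibitem[GJ]{GJ} N.~Gambino, A.~Joyal, {\em On operads, bimodules and analytic
functors}, Mem. Amer. Math. Soc. 249 (2017), no.~1184.

\bibitem[Ge]{Ge} E.~Getzler, {\em Operads revisited}, in: Algebra, arithmetic,
and geometry, vol.~I, Progr. Math. 269, Birkh\"auser, 2009, 675--698.

\bibitem[IK]{IK} G.~B.~Im, G.~M.~Kelly, {\em A universal property of the
convolution monoidal structure}, J. Pure Appl. Algebra 43 (1986), 75--88.

\bibitem[MT]{MT} P.-A.~Melli\`es, N.~Tabareau, {\em Free models of
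$T$-algebraic theories computed as Kan extensions}, preprint, 2008.

\bibitem[PS]{PS} C.~Pastro, R.~Street, {\em Doubles for monoidal categories},
Theory Appl. Categ. 21 (2008), 61--75.

\bibitem[Ri]{Ri} M.~Riley, {\em Categories of optics}, arXiv:1809.00738.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck, J.-L.~Verdier, {\em Th\'eorie
des topos et cohomologie \'etale des sch\'emas}, t.~1, Lecture Notes in Math.
269, Springer, 1972.

\bibitem[Vo]{Vo} H.~Volger, {\em Preservation theorems for limits of structures
and global sections of sheaves of structures}, Math. Z. 166 (1979), 27--54.

\end{thebibliography}

\end{document}
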